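# Every Smooth Likelihood with Bounded Curvature Is Conditionally Gaussian: Conjugate Models for Beta Regression and Beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

Gibbs samplers for latent Gaussian models rely on identities that write a likelihood as a mixture of Gaussian kernels. Such identities have been found for one family at a time, and the lack of one for the beta likelihood has led to new distributions designed to replace it. We prove that every likelihood whose logarithm has bounded second and third derivatives has such an identity. Its latent variables are explicit and can be drawn exactly in constant expected time. No symmetry or log-concavity is needed. Bounded curvature is necessary for an augmentation to have bounded precision and missing information, and for smooth likelihoods our construction minimizes these quantities up to a constant factor. Beta and Dirichlet regression, along with robust and censored beta regression, are therefore conditionally conjugate. We also give a closed-form representation of the Dirichlet likelihood as a mixture of multinomial likelihoods. Finally, although the beta regression posterior need not be log-concave, we show that both resulting samplers have bounded relaxation time with $d$ covariates and order $d\log n$ observations.

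## 1 Introduction

This paper constructs a data augmentation that applies to any smooth log-likelihood $\ell(\psi)$ of a linear predictor $\psi$ with curvature bound $|\ell''|\le L$. Its latent variables $z$ consist of an *anchor* $s$ and a random number of *pseudo-observations* $u_j$ with variances $v_j$, and they satisfy

$$
e^{\ell(\psi)}\,p(z\mid\psi)\;\propto_\psi\;\exp\Big\{\ell'(s)\,\psi-L(\psi-s)^2-\sum_j\frac{(\psi-u_j)^2}{2v_j}\Big\}.\tag{1}
$$

The right side is exactly Gaussian in $\psi$. Given $\psi$, the anchor is normal, and the pairs $(u_j,v_j)$ form a Poisson process with at most four points on average, whatever the values of $\ell$, $L$ and $\psi$.

Our motivating case is beta regression [Ferrari and Cribari-Neto, 2004],

$$
Y_i\sim\mathrm{beta}\big(\phi\mu_i,\ \phi(1-\mu_i)\big),\qquad \mu_i=\sigma(x_i^\top\beta),\qquad \sigma=\mathrm{logit}^{-1}.\tag{2}
$$

Applying (1) to each observation makes the complete conditional of $\beta$ Gaussian under any Gaussian prior, including spatial, temporal and hierarchical priors. No Metropolis step or approximation is involved.

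The mean in (2) sits inside two gamma functions, and this has been regarded as an obstacle to conjugate inference. Two recent papers respond by changing the model. Lee et al. [2026] propose continuous binomial regression with a Kolmogorov-gamma augmentation. Lederman and Schein [2026] propose the TNBbeta distribution, whose negative binomial auxiliary variables lead to Pólya-gamma updates. They ask more generally when constructions of this kind arise, and whether they extend to the simplex.

We take up the underlying question of which likelihoods admit an efficient conditionally Gaussian augmentation. Our contributions are the following.

- In Section 3 we construct (1) for scalar and vector predictors. Among smooth likelihoods, bounded curvature is necessary and sufficient for an augmentation with bounded precision and missing information.
- In Section 3.1 we apply this to beta and Dirichlet regression, to contaminated and censored responses, and to regression on the precision.
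- In Section 4 we show that latent Poisson and Bernoulli counts reduce the Dirichlet likelihood to a multinomial one, under any link function.
- In Section 5 we bound the relaxation times of the resulting samplers, including a dimension-free bound for (2).

## 2 Gaussian Augmentations and their Limits

We first fix the class of augmentations and two measures of their efficiency. Matrix norms are operator norms.

**Definition 2.1.** Let $\ell\in C^2(\mathbb R^k)$. A *Gaussian augmentation* of $e^\ell$ is a $\sigma$-finite measure $\mathcal M$, together with vectors $a(z)$ and positive semidefinite matrices $\Omega(z)$, such that

$$
e^{\ell(\psi)}=\int\exp\big\{a(z)^\top\psi-\tfrac12\psi^\top\Omega(z)\psi\big\}\,\mathcal M(dz)\qquad\text{for all }\psi .\tag{3}
$$

The normalized integrand is the complete conditional $P_\psi$ of $z$, and its score is $S=a-\Omega\psi-\nabla\ell(\psi)$. The *mean precision* and *missing information* are

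$$
W=\sup_\psi\|\mathbb E_\psi\Omega\|,\qquad I=\sup_\psi\|\mathbb E_\psi SS^\top\| .
$$

When these quantities are large, $z$ nearly determines $\psi$ and a Gibbs sampler takes small steps. The missing information principle [Louis, 1982] limits how small they can be.

**Proposition 2.2 (Curvature is necessary).** *Let $L_*=\sup_\psi\|\nabla^2\ell(\psi)\|$. Every Gaussian augmentation satisfies*

$$
L_*\le\max(W,I)\qquad\text{and}\qquad I\le W+L_* .
$$

*Moreover, no Gaussian augmentation exists unless $\ell(\psi)\ge-C(1+|\psi|^2)$ for some $C$.*

Familiar examples of (3) are normal scale mixtures [Andrews and Mallows, 1974], the probit scheme of Albert and Chib [1993], and the Pólya-gamma scheme [Polson et al., 2013]. The broadest constructive results we know are the variance-mean mixtures of Polson and Scott [2013] and the automated scheme of Galy-Fajou et al. [2020]. Both require the likelihood to be, up to an exponential tilt, a completely monotone function of a squared residual.

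Other general methods give up exactness or conjugacy. Auxiliary mixture sampling [Frühwirth-Schnatter and Wagner, 2006] and variable splitting [Vono et al., 2021] approximate the likelihood. Auxiliary gradient samplers [Titsias and Papaspiliopoulos, 2018] need a Metropolis correction. For reciprocal gamma functions, He et al. [2021] and Hamura et al. [2022] give augmentations aimed at the shape parameters themselves. These do not make the coefficients in (2) conditionally Gaussian.

Our construction borrows two devices. The Gaussian anchor is the one used by auxiliary gradient samplers and by the proximal sampler [Lee et al., 2021]. Cancelling an exponential factor against the normalizing constant of a Poisson process underlies exact diffusion algorithms [Beskos et al., 2006], Poisson minibatching [Zhang and De Sa, 2019], and conjugate inference for sigmoidal Cox processes [Donner and Opper, 2018]. The new step is to write an arbitrary Taylor remainder, plus a constant, as a *positive* mixture of Gaussian kernels with small total mass.

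## 3 A Universal Gaussian Augmentation

We now state the construction. Proofs for Section 2 and this section are in Appendix A.

Let $\ell\in C^2(\mathbb R^k)$ satisfy $\|\nabla^2\ell\|\le L$ with $L>0$, and put $\tau=1/(kL)$. Let $w:[0,\infty)\to[0,2kL]$ be nondecreasing with

$$
|\Delta\ell(u)-\Delta\ell(u')|\le w(|u-u'|),
$$

where $\Delta$ is the Laplacian. The constant $w\equiv 2kL$ always qualifies. For a standard normal vector $Z$, write

$$
P_vg(u)=\mathbb E\,g(u+\sqrt v\,Z),\qquad \bar w(v)=\mathbb E\,w(\sqrt v\,|Z|),\qquad D=\int_0^\tau\frac{\bar w(v)}{v}\,dv .
$$

**Definition 3.1 (Anchor and pseudo-observations).** For $s\in\mathbb R^k$, define the remainder

$$
r_s(u)=\ell(u)-\ell(s)-\nabla\ell(s)^\top(u-s)+\tfrac L2|u-s|^2
$$

and the measure

$$
\begin{aligned}
\nu_s(du,dv)={}&r_s(u)\,du\,\delta_\tau(dv)\\
&+\tfrac12\big[kL-\Delta\ell(u)\big]\,\mathbf 1\{\tau<v<2\tau\}\,du\,dv\\
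&+\big[\bar w(v)+P_v\Delta\ell(u)-\Delta\ell(u)\big]\,\mathbf 1\{0<v<\tau\}\,du\,dv .
\end{aligned}\tag{4}
$$

Given $\psi$, draw $s\sim\mathcal N(\psi,\tau I_k)$. Then draw $\{(u_j,v_j)\}$ from the Poisson process with intensity $\mathcal N(u;\psi,vI_k)\,\nu_s(du,dv)$.

**Theorem 3.2 (Universal augmentation).** *The measure $\nu_s$ is nonnegative, and the following hold.*

1. *Definition 3.1 is the complete conditional of a Gaussian augmentation of $e^\ell$, with $\Omega=\omega I_k$ and*
$$
\omega=(k+1)L+\sum_j\frac1{v_j},\qquad a=\nabla\ell(s)+(k+1)L\,s+\sum_j\frac{u_j}{v_j}.\tag{5}
$$
2. *For every $\psi$, the expected number of pseudo-observations is at most four. They can be drawn exactly by thinning nine candidates on average.*
3. *$W\le5kL+2D$ and $I\le6kL+2D$. If $\Delta\ell$ is $M$-Lipschitz and $w(x)=\min(Mx,2kL)$, then $D\le2M/\sqrt L$.*

The thinning in part 2 has one step for each line of (4). Below, all normal vectors $Z,Z'$ are independent.

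- **(i)** Draw $\mathrm{Poisson}(2L|\psi-s|^2)$ candidates $u=\psi+\sqrt\tau Z$. Draw $\mathrm{Poisson}(2)$ further candidates $u=\psi+\sqrt\tau\tilde Z$, where $\tilde Z$ has a uniform direction and $|\tilde Z|^2\sim\chi^2_{k+2}$. Keep each candidate, with $v=\tau$, with probability $r_s(u)/[2L(|\psi-s|^2+|u-\psi|^2)]$.
- **(ii)** Draw $\mathrm{Poisson}(1)$ candidates with $v\sim\mathrm{Unif}(\tau,2\tau)$ and $u=\psi+\sqrt vZ$. Keep each with probability $[kL-\Delta\ell(u)]/(2kL)$.
- **(iii)** Draw $\mathrm{Poisson}(4)$ candidates with $v\sim\mathrm{Unif}(0,\tau)$, $u=\psi+\sqrt vZ$ and $u'=u+\sqrt vZ'$. Keep each pair $(u,v)$ with probability $[w(|u'-u|)+\Delta\ell(u')-\Delta\ell(u)]/(4kL)$.

The procedure needs only point evaluations of $\ell$, $\nabla\ell$, $\Delta\ell$ and $w$. Combining the theorem with Proposition 2.2 gives a characterization.

**Corollary 3.3 (Characterization and optimality).** *Suppose $\Delta\ell$ has a nondecreasing modulus of continuity $w$ with $\int_0^1w(x)\,dx/x<\infty$. Then $e^\ell$ has a Gaussian augmentation with $W,I<\infty$ if and only if $L_*<\infty$.*

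*If $\Delta\ell$ is $M$-Lipschitz with $M\le kL_*^{3/2}$, then Theorem 3.2 with $L=L_*>0$ attains the smallest possible value of $\max(W,I)$ up to a factor of $10k$.*

### 3.1 Bounded-Support Regression Models

The hypotheses are easy to check for proportions and compositions.

**Proposition 3.4 (Likelihoods on the simplex).** *Let $\mu=\mathrm{softmax}(\psi_1,\dots,\psi_{K-1},0)$. Suppose $e^{\ell(\psi)}=h(\mu)\prod_j\mu_j^{c_j}$, where $c_j\ge0$ and $h$ is positive and $C^3$ on the closed simplex. Then $\ell$ has bounded second and third derivatives. This class contains:*

1. *the Dirichlet likelihood $\mathrm{Dir}(y;\phi\mu)$, and so the beta likelihood;*
2. *any mixture of the beta likelihood with the uniform density;*
3. *the censored beta likelihoods $\Pr(Y\le y_0)$ and $\Pr(Y\ge y_0)$, for $0<y_0<1$.*

*For fixed $\mu$, the Dirichlet log-likelihood also has bounded second and third derivatives in $\psi$ under the precision link $\phi=\log(1+e^\psi)$.*

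Uniform contamination is an established protection against outliers [Bayes et al., 2012], and censoring is an established way to admit exact zeros and ones [Kosmidis and Zeileis, 2025]. Both are therefore compatible with conjugate inference. For the beta likelihood, the constants are explicit.

**Proposition 3.5 (The beta likelihood).** *Let $\ell(\psi)=\log\mathrm{beta}\big(y;\phi\sigma(\psi),\phi\sigma(-\psi)\big)$, and put*

$$
t=\mathrm{logit}(y),\qquad L_y=\tfrac14\big(2+\phi(2+|t|)\big).
$$

*Then $|\ell''|\le L_y$ and $|\ell'''|\le\frac52L_y$, so Theorem 3.2 gives $\max(W,I)\le21L_y$. Every Gaussian augmentation has $\max(W,I)\ge cL_y$, for an absolute constant $c>0$.*

**Remark 3.6.** The choice of precision link matters. Under $\phi=e^\psi$, Stirling's formula gives $\ell(\psi)\sim-e^\psi\sum_j\mu_j\log(\mu_j/y_j)$ as $\psi\to\infty$, whenever $y\ne\mu$. By Proposition 2.2, no Gaussian augmentation exists for this link.

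## 4 Multinomial Mixing Distributions

The Dirichlet likelihood also has a closed-form augmentation by counts, which does not depend on the link. We prove the results of this section in Appendix B.

**Theorem 4.1 (Multinomial mixing).** *Let $\phi>0$, and let $y$ and $\mu$ lie in the open simplex with $K\ge2$ parts. Draw independently*

$$
R_j\sim\mathrm{Poisson}\big(\phi\mu_j\log(y_j/y_{\min})\big),\qquad b_{lj}\sim\mathrm{Bernoulli}\Big(\frac{\phi\mu_j}{l+\phi\mu_j}\Big),
$$

*for $j\in[K]$ and $l=1,2,\dots$, where $y_{\min}=\min_j y_j$. Call row $l$ kept if $\sum_jb_{lj}\ge2$, and set $N_j=1+R_j+\sum_{l\text{ kept}}b_{lj}$.*

*Then $N$ is finite almost surely, and there are constants $c_\eta\ge0$, free of $\mu$, such that*

$$
\mathrm{Dir}(y;\phi\mu)\,\Pr(N=\eta\mid\mu)=c_\eta\prod_{j=1}^K\mu_j^{\eta_j}.\tag{6}
$$

*The vector $N$ can be drawn exactly in expected time $O(K(1+\phi))$.*

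Given $N$, a Dirichlet observation acts as a multinomial one. A Dirichlet prior on $\mu$ is then conjugate, and beta regression under any link becomes binomial regression under the same link.

The Bernoulli variables are those of the Chinese restaurant table distribution [Zhou and Carin, 2015], here with infinitely many rows and with single successes discarded. Positive expansions in $\mu$ and $1-\mu$ are known to exist in great generality from the theory of Bernoulli factories [Keane and O'Brien, 1994; Nacu and Peres, 2005]. The content of (6) is that the counts are explicit and small.

**Corollary 4.2 (Pólya-gamma augmentation of the beta).** *Let $K=2$, with observation $(y,1-y)$ and mean $(\sigma(\psi),\sigma(-\psi))$. Then $\mathbb E(N_1+N_2)\le2+\phi(1+|t|)$. Drawing $N$ and then*

$$
\omega\sim\mathrm{PG}(N_1+N_2,\ \psi),\qquad a=\tfrac12(N_1-N_2),
$$

*gives a Gaussian augmentation of the beta likelihood with $W\le L_y$ and $I\le2L_y$.*

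This scheme has better constants than Theorem 3.2, but its cost per observation grows with $\phi$.

## 5 Data Augmentation for Regression Models

### 5.1 Auxiliary-Variable Gibbs Sampling

Consider a proper posterior on $\mathbb R^d$,

$$
\pi(\beta)\propto\exp\Big\{-\tfrac12(\beta-b)^\top Q(\beta-b)+\sum_{i=1}^n\ell_i(X_i\beta)\Big\},\qquad X_i\in\mathbb R^{k_i\times d},
$$

where $Q\succeq0$ and $Q+\sum_iX_i^\top X_i\succ0$. The Gibbs sampler alternates two steps.

First, draw $(a_i,\omega_i)$ independently at $\psi_i=X_i\beta$, using Theorem 3.2 or Corollary 4.2. Second, draw

$$
\beta\sim\mathcal N\Big(V\Big(Qb+\sum_iX_i^\top a_i\Big),\,V\Big),\qquad V=\Big(Q+\sum_i\omega_iX_i^\top X_i\Big)^{-1}.\tag{7}
$$

In models with several blocks, such as a mean and a precision, the latent variables are redrawn before each block. The bounds $L$ and $M$ may then depend on the other blocks.

### 5.2 Convergence

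The *relaxation time* is the reciprocal of the $L^2(\pi)$ spectral gap of the chain on $\beta$. At stationarity, twice this time bounds the number of iterations per effective sample for every square-integrable function. Proofs are in Appendix C.

**Theorem 5.1 (Relaxation time).** *Suppose a matrix $J\succ0$ satisfies the Poincaré inequality*

$$
\mathrm{Var}_\pi(g)\le\mathbb E_\pi\big[\nabla g^\top J^{-1}\nabla g\big]\qquad\text{for all bounded Lipschitz }g.\tag{8}
$$

*If the missing informations satisfy $\sum_iI_iX_i^\top X_i\preceq\rho J$, then the relaxation time is at most $1+\rho$.*

The argument for this transfer is not new. Versions appear in Kumar et al. [2026] and in arXiv:2612.42881, and we include a proof for completeness. Its use here comes from the bound on $I_i$ in Theorem 3.2.

**Corollary 5.2 (Gaussian priors).** *Let $Q\succ0$, and use Theorem 3.2 with Lipschitz constants $M_i\le k_iL_i^{3/2}$, enlarging $L_i$ if needed.*

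1. *If every $\ell_i$ is concave, the relaxation time is at most $1+10\,\lambda_{\max}\big(Q^{-1}\sum_ik_iL_iX_i^\top X_i\big)$.*
2. *If every likelihood has the form $h(\mu)\prod_j\mu_j^{c_j}$ of Proposition 3.4, the relaxation time is finite for every dataset.*

Non-asymptotic bounds for the probit and logit samplers were obtained by Lee and Zhang [2024] and Ascolani and Zanella [2025]. Part 1 supplies a conjugate sampler and a bound for every smooth concave log-likelihood of bounded curvature. The beta log-likelihood need not be concave in $\psi$, so it requires a separate argument.

**Theorem 5.3 (High-dimensional beta regression).** *For each $A\ge1$ there is a constant $C_0=C_0(A)$ with the following property. Let the data follow (2) with coefficient $\beta^*$ and known precision $\phi\ge1$. Let the design $X\in\mathbb R^{n\times d}$ have full column rank and hat matrix $\Pi=X(X^\top X)^{-1}X^\top$. Assume:*

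- *(a) $\max_i|x_i^\top\beta^*|\le A$ and $(\beta^*-b)^\top Q(\beta^*-b)\le Ad$;*
- *(b) $\max_i\Pi_{ii}\le1/(C_0\log n)$;*
- *(c) for some integer $m$ with $C_0(d\log n+\phi)\le m\le n$, every $m\times m$ principal submatrix of $\Pi$ has norm at most $1/C_0$.*

*Then, with probability at least $1-1/n$, the samplers from Proposition 3.5 and Corollary 4.2 both have relaxation time at most $C_0$.*

The flat prior $Q=0$ is allowed. Conditions (b) and (c) say that no small set of observations dominates the design.

For independent centered Gaussian rows with any nonsingular covariance, (b) and (c) hold with probability tending to one once $n\ge C(d\log n+\log^2n+\phi)$. To see this, take $m$ to be a small multiple of $n$. Then apply the Gaussian singular value bounds of Davidson and Szarek [2001] to $X$ and, with a union bound, to its rows and its $m$-row submatrices.

## 6 Discussion

Conditional Gaussianity is a consequence of smoothness and bounded curvature. A likelihood for bounded-support data can therefore be chosen on statistical grounds, with a conjugate sampler derived afterwards from two derivative bounds. In particular, conjugacy is no longer a reason to replace the beta or the Dirichlet.

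The results have several limits. We report no experiments, and a scheme tailored to one likelihood may be faster by a constant factor. Our optimality statements concern the worst case over $\psi$, so the slow mixing of data augmentation on imbalanced data [Johndrow et al., 2019] is to be expected here too. Theorem 5.3 assumes a known precision and a correctly specified model, and it bounds the relaxation time rather than the burn-in from an arbitrary start.

Two questions remain open. When the curvature is merely bounded, parts 1 and 2 of Theorem 3.2 still hold, but we do not know the exact regularity needed for finite mean precision. It would also be useful to let the scale $\tau$ vary with the anchor, so that the augmentation adapts to local curvature.

# Supplementary Materials

Throughout, $G=\log\Gamma$. The series $G''(x)=\sum_{l\ge0}(x+l)^{-2}$ and its derivative give, for $x>0$,

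$$
\max(x^{-1},x^{-2})\le G''(x)\le x^{-1}+x^{-2},\qquad G''(1+x)\le x^{-1},\qquad|G'''(1+x)|\le x^{-2}.\tag{9}
$$

## A Proofs for Sections 2 and 3

### A.1 Proof of Proposition 2.2

Some set $\{|a|\le C,\ \|\Omega\|\le C\}$ has positive $\mathcal M$-measure. Restricting (3) to it gives the quadratic lower bound on $\ell$.

The two inequalities are trivial if $W=\infty$, so assume $W<\infty$. Fix a line $\psi=\psi_0+xe$ with $|e|=1$, and let primes denote derivatives in $x$. Write $f=e^\ell$, let $g_z$ be the integrand of (3), and put $U=e^\top(a-\Omega\psi)$. Then

$$
g_z'=Ug_z,\qquad g_z''=(U^2-e^\top\Omega e)g_z .
$$

For a smooth, compactly supported $\chi\ge0$, Fubini's theorem and integration by parts give

$$
\int\chi f''\,dx=\int\!\!\int\chi\,(U^2-e^\top\Omega e)\,g_z\,dx\,\mathcal M(dz).
$$

The term containing $\Omega$ is integrable because $W<\infty$. Hence the term containing $U^2$ is integrable too, and we may exchange the integrals. Thus $f''/f=\mathbb E_\psi U^2-\mathbb E_\psi e^\top\Omega e$ for almost every $x$.

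The same argument with one derivative gives $\ell'=\mathbb E_\psi U$ almost everywhere. Therefore

$$
\mathbb E_\psi(e^\top S)^2=\ell''+\mathbb E_\psi e^\top\Omega e\qquad\text{for almost every }x .
$$

It follows that $-W\le\ell''\le I$ almost everywhere, and hence everywhere by continuity. The left side of the last display is lower semicontinuous in $x$ by Fatou's lemma, so it is at most $W+L_*$ everywhere. The line was arbitrary. ∎

### A.2 Proof of Theorem 3.2

**Nonnegativity.** Taylor's theorem gives $0\le r_s(u)\le L|u-s|^2$. Since $|\Delta\ell|\le kL$, the second weight in (4) lies in $[0,kL]$. Since $|P_v\Delta\ell-\Delta\ell|\le\bar w(v)$, the third lies in $[0,2\bar w(v)]$.

**Total mass.** Put $c_w=\int_0^\tau\bar w(v)\,dv\le2$. The key identity is

$$
\int\mathcal N(u;\psi,vI_k)\,\nu_s(du,dv)=r_s(\psi)+1+c_w .\tag{10}
$$

To prove it, let

$$
A_0=\int_0^\tau P_v\Delta\ell(\psi)\,dv,\qquad A_1=\int_\tau^{2\tau}P_v\Delta\ell(\psi)\,dv .
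$$

The function $r_s$ is $C^2$ with bounded Hessian, and $\Delta r_s=\Delta\ell+kL$. By the heat equation, the first line of (4) contributes

$$
P_\tau r_s(\psi)=r_s(\psi)+\tfrac12\int_0^\tau P_v\Delta r_s(\psi)\,dv=r_s(\psi)+\tfrac12A_0+\tfrac12 .
$$

The second line contributes $\frac12-\frac12A_1$. Since $P_vP_v=P_{2v}$, the third contributes

$$
c_w+\int_0^\tau P_{2v}\Delta\ell(\psi)\,dv-A_0=c_w+\tfrac12(A_1-A_0).
$$

The terms $A_0$ and $A_1$ cancel in the sum, which proves (10).

**Part 1.** List the $N$ Poisson points in uniformly random order. By (10), the law of $z$ is

$$
P_\psi(dz)=\mathcal N(s;\psi,\tau I_k)\,ds\;\frac{e^{-r_s(\psi)-1-c_w}}{N!}\prod_{j=1}^N\mathcal N(u_j;\psi,v_jI_k)\,\nu_s(du_j,dv_j).
$$

Multiply by $e^{\ell(\psi)}$ and use

$$
\ell(\psi)-r_s(\psi)=\ell(s)+\nabla\ell(s)^\top(\psi-s)-\tfrac L2|\psi-s|^2 .
$$

The measure $\nu_s$ does not involve $\psi$, and every remaining factor is the exponential of a quadratic in $\psi$. Collecting terms gives

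$$
e^{\ell(\psi)}P_\psi(dz)=\exp\{a^\top\psi-\tfrac12\omega|\psi|^2\}\,\mathcal M(dz),
$$

with $(a,\omega)$ as in (5) and $\mathcal M$ free of $\psi$. Integrating over $z$ gives (3).

**Part 2.** We have $\mathbb E\,r_s(\psi)\le Lk\tau=1$. By (10), $\mathbb EN\le4$.

The candidates in step (i) have intensity $2L(|\psi-s|^2+|u-\psi|^2)\,\mathcal N(u;\psi,\tau I_k)$. The prefactor dominates $r_s(u)$, and the expected number of candidates is $2+2$. The candidates in steps (ii) and (iii) have intensities $kL\,\mathcal N(u;\psi,vI_k)$ and $4kL\,\mathcal N(u;\psi,vI_k)$ on their respective intervals of $v$.

All the stated retention probabilities lie in $[0,1]$. Thinning, and averaging over $Z'$ in step (iii), produces exactly the three lines of (4). The expected number of candidates is $4+1+4=9$.

**Part 3.** For a point $u\sim\mathcal N(\psi,\tau I_k)$ independent of $s$, we have $\mathbb E|u-s|^2=2k\tau=2/L$. The three lines of (4) therefore contribute at most $2/\tau$, $kL\log2$ and $2D$ to $\mathbb E\sum_jv_j^{-1}$. Hence

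$$
W\le(k+1)L+2kL+kL\log2+2D\le5kL+2D .
$$

Proposition 2.2 gives the bound on $I$. In the Lipschitz case $\bar w(v)\le M\sqrt{kv}$, so $D\le2M\sqrt{k\tau}=2M/\sqrt L$. ∎

### A.3 Proof of Corollary 3.3

Necessity follows from Proposition 2.2. For sufficiency, take any positive $L\ge L_*$ and replace $w$ by $\min(w,2kL)$. A change of variables gives

$$
D=2\,\mathbb E\int_0^{\sqrt\tau|Z|}\frac{w(x)}x\,dx,
$$

which is finite because $w$ is bounded and $w(x)/x$ is integrable at zero.

If $M\le kL_*^{3/2}$, then $2D\le4kL_*$, so $\max(W,I)\le10kL_*$. No augmentation has $\max(W,I)<L_*$. ∎

### A.4 Proof of Proposition 3.4

The derivatives of $\mu_j$ and $\log\mu_j$ of orders one to three are polynomials in $\mu$, and so are bounded. The function $\log h$ is $C^3$ on a compact set. The first claim follows by the chain rule.

For the examples, put $\alpha_j=\phi\mu_j$. Then

$$
\mathrm{Dir}(y;\phi\mu)=\phi^{K-1}\,\Gamma(1+\phi)\prod_j\frac{\mu_j\,y_j^{\alpha_j-1}}{\Gamma(1+\alpha_j)}.\tag{11}
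$$

This gives example 1 with every $c_j=1$. It also shows that the beta density is smooth and nonnegative for $\mu\in[0,1]$. Mixing it with a positive constant gives example 2 with every $c_j=0$.

For example 3, integration by parts gives

$$
\Pr(Y\le y_0)=\frac{\alpha_2\,\Gamma(\phi)}{\Gamma(1+\alpha_1)\Gamma(1+\alpha_2)}\Big[y_0^{\alpha_1}(1-y_0)^{\alpha_2-1}+(\alpha_2-1)\int_0^{y_0}y^{\alpha_1}(1-y)^{\alpha_2-2}dy\Big].
$$

The bracket is smooth on the closed simplex. For $\alpha_1>0$ it equals $\alpha_1\int_0^{y_0}y^{\alpha_1-1}(1-y)^{\alpha_2-1}dy>0$, and at $\alpha_1=0$ it equals one. So we may take $(c_1,c_2)=(0,1)$. The upper tail is symmetric.

Finally, fix $\mu$. By (11), the log-likelihood is $(K-1)\log\phi+H(\phi)$, where

$$
H'(\phi)=\sum_j\mu_j\big[G'(1+\phi)-G'(1+\phi\mu_j)+\log y_j\big].
$$

By (9), each difference of $G'$ terms lies in $[0,\log(1/\mu_j)]$, so $H'$ is bounded. The functions $H''$ and $H'''$ are bounded because $G''$ and $G'''$ are bounded on $[1,\infty)$.

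For $\phi=\log(1+e^\psi)$, we have $|\phi''|,|\phi'''|\le\phi'\le\min(1,\phi)$. The chain rule completes the proof. ∎

### A.5 Proof of Proposition 3.5

Write $\mu=\sigma(\psi)$, so that $\sigma'=\mu(1-\mu)$. Up to a constant,

$$
\ell=\log\sigma'+H(\mu),\qquad H(\mu)=\phi t\mu-G(1+\phi\mu)-G(1+\phi(1-\mu)).
$$

By (9),

$$
|H'|\le\phi(|t|+|\psi|),\qquad|H''|\le\phi/\sigma',\qquad|H'''|\le\phi/\sigma'^2 .
$$

We also have $|\sigma''|,|\sigma'''|\le\sigma'$. Moreover $\sigma'\le1/(4+\psi^2)$, so both $\sigma'$ and $|\psi|\sigma'$ are at most $1/4$. Now

$$
\begin{aligned}
\ell''&=-2\sigma'+\sigma''H'+\sigma'^2H'',\\
\ell'''&=-2\sigma''+\sigma'''H'+3\sigma'\sigma''H''+\sigma'^3H''' .
\end{aligned}
$$

Hence $|\ell''|\le L_y$ and $|\ell'''|\le\frac14(2+\phi(5+|t|))\le\frac52L_y$. Since $L_y\ge\frac12$, Theorem 3.2 gives

$$
\max(W,I)\le6L_y+10\sqrt{L_y}\le21L_y .
$$

For the lower bound, symmetry and (9) give

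$$
\ell''(\psi)-\ell''(-\psi)=2\phi t\,\sigma''(\psi),\qquad-\ell''(0)=\tfrac12+\tfrac{\phi^2}8G''(1+\tfrac\phi2)\ge\tfrac12+\tfrac{\phi^2}{8+4\phi}.
$$

Thus $L_*\ge cL_y$, and Proposition 2.2 applies. ∎

## B Proofs for Section 4

### B.1 Proof of Theorem 4.1

Put $\alpha_j=\phi\mu_j$. Row $l$ is kept with probability at most $\sum_{j<j'}\alpha_j\alpha_{j'}/l^2\le\phi^2/(2l^2)$. By the Borel–Cantelli lemma, finitely many rows are kept.

Let $T_l$ be the set of successes in row $l$ if that row is kept, and let $T_l=\varnothing$ otherwise. Define

$$
p_l=\frac{\prod_j(1+\alpha_j/l)}{1+\phi/l}.
$$

Because $\sum_j\alpha_j=\phi$, we have

$$
\Pr(T_l=\varnothing)=\frac1{p_l},\qquad\Pr(T_l=T)=\frac1{p_l}\cdot\frac{(\phi/l)^{|T|}}{1+\phi/l}\prod_{j\in T}\mu_j\quad(|T|\ge2).
$$

Apply the Weierstrass product $1/\Gamma(1+x)=e^{\gamma x}\prod_{l\ge1}(1+x/l)e^{-x/l}$, where $\gamma$ is Euler's constant. The exponential factors cancel, again because $\sum_j\alpha_j=\phi$, leaving

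$$
\prod_lp_l=\frac{\Gamma(1+\phi)}{\prod_j\Gamma(1+\alpha_j)} .
$$

So (11) becomes

$$
\mathrm{Dir}(y;\phi\mu)=\phi^{K-1}y_{\min}^\phi\prod_j\frac{\mu_j}{y_j}\;\cdot\;\exp\Big\{\sum_j\alpha_j\log\frac{y_j}{y_{\min}}\Big\}\;\cdot\;\prod_lp_l .
$$

Multiply by the probability of a given configuration $(R,T_1,T_2,\dots)$. The exponential cancels the Poisson normalizing constants, and $\prod_lp_l$ cancels those of the rows. What remains is $\prod_j\mu_j^{N_j}$ times a factor free of $\mu$. Summing over the configurations with $N=\eta$ proves (6).

To sample, let $l_0=\lceil\phi\rceil$ and draw the first $l_0$ rows directly. For the later rows, draw $\mathrm{Poisson}(l_0)$ indices of the form $\lceil l_0/U\rceil$, with $U$ uniform on $(0,1)$. Each row $l>l_0$ is hit an independent Poisson number of times, with mean $\lambda_l=l_0^2/(l(l-1))\le1$. It is therefore hit at least once with probability

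$$
1-e^{-\lambda_l}\ge\lambda_l/2\ge\phi^2/(2l^2)\ge\Pr(l\text{ kept}).
$$

Retain each distinct row that is hit with probability $\Pr(l\text{ kept})/(1-e^{-\lambda_l})$. Then draw its entries conditionally on at least two successes. This takes $O(K)$ operations, using a backward recursion for the probabilities of at least one and at least two remaining successes.

At most $2l_0$ rows are visited on average, and each Poisson variable $R_j$ takes constant expected time. ∎

### B.2 Proof of Corollary 4.2

The expected number of kept rows is

$$
\sum_{l\ge1}\frac{\alpha_1\alpha_2}{(l+\alpha_1)(l+\alpha_2)}\le\sum_{l\ge1}\frac{\alpha_1\alpha_2}{(l+\sqrt{\alpha_1\alpha_2})^2}\le\sqrt{\alpha_1\alpha_2}\le\frac\phi2 .
$$

Each kept row adds two to $N_1+N_2$, and $\mathbb E(R_1+R_2)\le\phi|t|$. This gives the bound on the counts.

With $N_+=N_1+N_2$, the identity of Polson et al. [2013] states that

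$$
\sigma(\psi)^{N_1}\sigma(-\psi)^{N_2}=2^{-N_+}e^{(N_1-N_2)\psi/2}\int e^{-\omega\psi^2/2}\,\mathrm{PG}(\omega;N_+,0)\,d\omega .
$$

The tilted law of $\omega$ is $\mathrm{PG}(N_+,\psi)$, whose mean is $N_+\tanh(\psi/2)/(2\psi)\le N_+/4$. Combining this with (6) gives a Gaussian augmentation with $W\le L_y$. Propositions 2.2 and 3.5 then give $I\le2L_y$. ∎

## C Proofs for Section 5

We use the Brascamp–Lieb inequality [1976] in the following form. A density proportional to $e^{-F}$ on a convex set, with $\nabla^2F\succeq J\succ0$, satisfies (8).

### C.1 Proof of Theorem 5.1

Let $\Phi$ be a bounded function of $z=(z_1,\dots,z_n)$, and put $g(\beta)=\mathbb E[\Phi\mid\beta]$. Along a segment $\beta+\lambda\delta$, the conditional law of $z$ has score $\sum_iS_i^\top X_i\delta$.

Each $S_i$ has a bounded second moment, so Fubini's theorem lets us integrate the derivative of the conditional density along the segment. Applied to a single factor and a constant function, this shows that each term of the score has mean zero for almost every $\lambda$. By conditional independence, the score then has variance at most $\rho\,\delta^\top J\delta$.

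Applying the same argument to $\Phi$ and using the Cauchy–Schwarz inequality,

$$
|g(\beta+\delta)-g(\beta)|\le(\rho\,\delta^\top J\delta)^{1/2}\int_0^1\mathrm{Var}(\Phi\mid\beta+\lambda\delta)^{1/2}\,d\lambda .
$$

The conditional variance is bounded, and it is continuous in $\beta$ by Scheffé's lemma. So $g$ is Lipschitz, and $\nabla g^\top J^{-1}\nabla g\le\rho\,\mathrm{Var}(\Phi\mid\beta)$ almost everywhere. By (8) and the law of total variance,

$$
\mathrm{Var}(g)\le\rho\,\big[\mathrm{Var}(\Phi)-\mathrm{Var}(g)\big].
$$

Bounded functions are dense in $L^2$. Hence the operator $\mathcal K:\Phi\mapsto g$ satisfies $\|\mathcal K\|^2\le\rho/(1+\rho)$ on mean-zero functions. The Markov operator of the chain is $\mathcal K\mathcal K^*$, so its spectral gap is at least $1/(1+\rho)$. ∎

### C.2 Proof of Corollary 5.2

Theorem 3.2 gives $I_i\le10k_iL_i$. In part 1, the Brascamp–Lieb inequality gives (8) with $J=Q$.

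In part 2, each $\log\mu_j$ is concave in $\psi$ and each $\log h$ is bounded. Multiplying a density by a factor whose logarithm has oscillation $B$ changes its Poincaré constant by a factor of at most $e^B$ [Holley and Stroock, 1987]. So (8) holds with $J$ a positive multiple of $Q$. ∎

### C.3 Proof of Theorem 5.3

The constants $c$, $C$, $c_1$, $C_1$, $C_2$ depend only on $A$, and $C_0$ is chosen last. Note that $n\ge m\ge C_0$ and $\phi\le m\le n$.

The samplers are equivariant under linear changes of $\beta$, so we may assume $X^\top X=I_d$. Then $|x_i|^2=\Pi_{ii}$. Write $\pi\propto e^{-F}$ and

$$
\theta=\beta-\beta^*,\qquad\psi_i^*=x_i^\top\beta^*,\qquad u_i=x_i^\top\theta,\qquad\psi_i=\psi_i^*+u_i .
$$

We show that $F$ increases radially outside a ball and is strongly convex on a slightly larger ball. These two facts give (8) with $J=c\phi I_d$.

**Step 1: the score and the noise.** Define

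$$
\zeta(\psi)=G'(\phi\sigma(\psi))-G'(\phi\sigma(-\psi)),\qquad\xi_i=\mathrm{logit}(Y_i)-\zeta(\psi_i^*).
$$

Then

$$
-\ell_i'(\psi)=\phi\sigma'(\psi)\big[\zeta(\psi)-\zeta(\psi_i^*)-\xi_i\big].\tag{12}
$$

By (9),

$$
\max\Big\{1,\frac1{2\phi\sigma'}\Big\}\le\zeta'\le1+\frac1{\phi\sigma'} .\tag{13}
$$

Since $\zeta(0)=0$, both $\zeta$ and $\zeta'$ are bounded by $C$ on $[-A-1,A+1]$. In particular $L_{Y_i}\le C\phi(1+|\xi_i|)$.

The shapes $\alpha_1,\alpha_2$ of $Y_i$ are at least $\phi\sigma(-A)$, and

$$
\mathbb Ee^{\lambda\,\mathrm{logit}(Y_i)}=\frac{\Gamma(\alpha_1+\lambda)\Gamma(\alpha_2-\lambda)}{\Gamma(\alpha_1)\Gamma(\alpha_2)} .
$$

Taylor's theorem and (9) show that $\mathbb E\xi_i=0$ and

$$
\log\mathbb Ee^{\lambda\xi_i}\le C\lambda^2/\phi\qquad\text{for }|\lambda|\le c\phi .\tag{14}
$$

Thus the $\xi_i$ are uniformly subexponential, and $\max_i|\xi_i|\le n$ with probability at least $1-n^{-2}$.

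**Step 2: the deterministic drift.** Put $\gamma_i=\phi\sigma'(\psi_i)[\zeta(\psi_i)-\zeta(\psi_i^*)]u_i$. From (13) and the inequality $\sigma'(\psi)/\sigma'(\psi')\ge e^{-|\psi-\psi'|}$,

$$
\gamma_i\ge\max\big\{\phi\sigma'(\psi_i)u_i^2,\ \tfrac12|u_i|(1-e^{-|u_i|})\big\}.\tag{15}
$$

So $\gamma_i\ge c\phi u_i^2$ when $|u_i|\le1$, and $\gamma_i\ge c|u_i|$ when $|u_i|\ge1$.

Discard the $m$ largest values of $|u_i|$. By (c), the remaining coordinates satisfy $\sum u_i^2\ge|\theta|^2/2$. Each of them also satisfies $|u_i|\le|\theta|/\sqrt m$. Therefore

$$
\sum_i\gamma_i\ge\begin{cases}c\phi|\theta|^2,&|\theta|\le\sqrt m,\\ c\sqrt m\,|\theta|,&|\theta|\ge\sqrt m.\end{cases}\tag{16}
$$

**Step 3: the random drift.** Let

$$
\Xi(\theta)=\phi\sum_i\xi_i\sigma'(\psi_i)u_i-\frac\phi2\sum_i\sigma'(\psi_i)u_i^2 .
$$

We have $|\sigma'(\psi_i)u_i|\le e^A$ and $\sigma'^2\le\sigma'$. By (14), a small enough $c$ gives $\mathbb Ee^{c\,\Xi(\theta)}\le1$ for each fixed $\theta$.

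On the event $\max_i|\xi_i|\le n$, the function $\Xi$ is $Cn^3$-Lipschitz. Take an $n^{-3}$-net of the ball $|\theta|\le n^4$ with at most $(3n^7)^d$ points. A union bound gives $\Xi\le Cd\log n$ on this ball, outside a further event of probability $n^{-2}$.

For $|\theta|>n^4$, the first sum in $\Xi$ is at most $Cn^3$, and by (16) this is less than $\frac12\sum_i\gamma_i$. Using (15) inside the ball, we conclude that for all $\theta$,

$$
\phi\sum_i\xi_i\sigma'(\psi_i)u_i\le\tfrac12\sum_i\gamma_i+Cd\log n .
$$

By (a) and completing the square, the prior contributes $\theta^\top Q(\beta-b)\ge-Ad/4$. Hence (12) gives

$$
\theta^\top\nabla F-(d-1)\ge\tfrac12\sum_i\gamma_i-C_1d\log n .
$$

Set $R^2=C_2d\log n/\phi$ with $C_2$ large. Since $m\ge C_0(d\log n+\phi)$, both cases of (16) yield

$$
\frac{\theta^\top\nabla F-(d-1)}{|\theta|}\ge\kappa:=c\sqrt\phi\qquad\text{for }|\theta|\ge R .\tag{17}
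$$

In particular, the posterior is proper.

**Step 4: local convexity.** We use the matrix Bernstein inequality [Tropp, 2012, Theorem 6.2]. Suppose independent, centered, symmetric $d\times d$ matrices $Z_i$ satisfy $\mathbb EZ_i^p\preceq\frac{p!}2\varrho^{p-2}B_i^2$ for all integers $p\ge2$. Then

$$
\Pr\Big\{\lambda_{\max}\Big(\sum_iZ_i\Big)\ge x\Big\}\le d\exp\Big\{-\frac{x^2/2}{\|\sum_iB_i^2\|+\varrho x}\Big\}.
$$

Apply it to $Z_i=\pm(\chi_i-\mathbb E\chi_i)x_ix_i^\top$, where the $\chi_i$ are independent and $|\chi_i|\le|\xi_i|$. We may take $\varrho=C\max_i\Pi_{ii}$ and $B_i^2=C\varrho\,x_ix_i^\top$. By (b), for any fixed $\epsilon\in(0,1]$ and large enough $C_0$,

$$
\Big\|\sum_i(\chi_i-\mathbb E\chi_i)x_ix_i^\top\Big\|\le\epsilon\tag{18}
$$

with probability at least $1-n^{-2}$.

We use (18) for three choices of $\chi_i$: namely $\sigma''(\psi_i^*)\xi_i$, $|\xi_i|$, and $|\xi_i|\mathbf 1\{|\xi_i|>q\}$, where $q$ is chosen below. The second choice gives

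$$
\sum_i(1+|\xi_i|)x_ix_i^\top\preceq CI_d .\tag{19}
$$

Let $\mathcal B=\{|\theta|\le R+1/\kappa\}$ and fix $\delta\in(0,1)$. For $\theta\in\mathcal B$, the set $T=\{i:|u_i|>\delta\}$ has at most $Cd\log n/\delta^2$ elements. This is at most $m$ for large $C_0$.

Let $c_1=\sigma'(A+1)$. For $i\notin T$, differentiate (12) and use (13). For $i\in T$, use $|\ell_i''|\le L_{Y_i}$. In both cases,

$$
-\phi^{-1}\ell_i''(\psi_i)\ge c_1-\sigma''(\psi_i^*)\xi_i-C\big(\delta+\mathbf 1\{i\in T\}\big)(1+|\xi_i|).
$$

Multiply by $x_ix_i^\top$ and sum over $i$. On $T$, bound $|\xi_i|$ by $q+|\xi_i|\mathbf 1\{|\xi_i|>q\}$. Then (c), (18) and (19) give

$$
\phi^{-1}\nabla^2F\succeq\Big[c_1-\epsilon-C\delta-C\Big(\frac{1+q}{C_0}+\max_i\mathbb E\big[|\xi_i|\mathbf 1\{|\xi_i|>q\}\big]+\epsilon\Big)\Big]I_d .
$$

Choose $\delta$ and $\epsilon$ small, then $q$ large, and finally $C_0$ large. This gives $\nabla^2F\succeq\frac12c_1\phi I_d$ on $\mathcal B$.

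**Step 5: the Poincaré inequality.** We follow the Lyapunov method of Bakry et al. [2008]. Let $g$ be bounded and Lipschitz, shifted so that $\int_{\mathcal B}g\,d\pi=0$. Put

$$
\chi(\theta)=\min\{1,\kappa(|\theta|-R)_+\},\qquad\mathcal V=\chi\,\theta/|\theta| .
$$

By (17), $\mathcal V^\top\nabla F-\mathrm{div}\,\mathcal V\ge\kappa\chi-\kappa\mathbf 1_{\mathcal B}$ almost everywhere. We may integrate by parts, because $\pi$ has exponential tails and $\nabla F$ grows at most linearly. This gives

$$
\kappa\int\chi g^2d\pi\le\kappa\int_{\mathcal B}g^2d\pi+2\int\chi|g||\nabla g|\,d\pi .
$$

The last term is at most $\frac\kappa2\int\chi g^2d\pi+\frac2\kappa\int|\nabla g|^2d\pi$. Since $1-\chi\le\mathbf 1_{\mathcal B}$, it follows that

$$
\mathrm{Var}_\pi(g)\le3\int_{\mathcal B}g^2d\pi+\frac4{\kappa^2}\int|\nabla g|^2d\pi\le\Big(\frac6{c_1\phi}+\frac4{\kappa^2}\Big)\int|\nabla g|^2d\pi .
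$$

The second inequality is the Brascamp–Lieb inequality on $\mathcal B$. So (8) holds with $J=c\phi I_d$.

Both augmentations have $I_i\le21L_{Y_i}\le C\phi(1+|\xi_i|)$. By (19), $\sum_iI_ix_ix_i^\top\preceq C\phi I_d$. Theorem 5.1 now bounds the relaxation time by a constant depending only on $A$. The five exceptional events have total probability at most $5n^{-2}\le1/n$. ∎
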